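# Quantum Logic and the Completeness of Hilbert Space

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

The name *quantum logic* is given both to the algebra of gates of a quantum computer and to the lattice $\mathcal C(\mathcal H)$ of closed subspaces of a Hilbert space. We are concerned with the latter. Its axioms contain quantifiers, and Pavičić and Megill [1] proposed replacing them, as far as possible, by equations that a computer could handle directly. This raises the question of which properties of Hilbert space an equation can express.

Four classes of equations beyond those of orthomodular lattices (OMLs) are studied in [1]. The generalized orthoarguesian laws $n$OA [2] come from geometry. The Godowski equations $n$-Go [3] and the Mayet-Godowski equations (MGEs) [4] come from states, and Mayet's E-equations [5] from vector-valued states. It is shown in [1] that the MGEs are strictly stronger than all $n$-Go together.

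The later account [6] lists five known classes, the fifth being Mayet's direct-sum equations $\mathcal E_A$ [5]. We know of no further class in the literature; see the survey [7]. Fritz's undecidability theorem [8] concerns implications between equations, and does not supply new equations.

None of the five classes is derived by taking a limit. We shall find equations for which a limit is indispensable:

- We give an infinite class of equations $n$-Cl, the *closure equations*, which hold in every real, complex, or quaternionic Hilbert space.
- For every $n\ge4$, we construct an OML of subspaces of an incomplete inner product space in which $n$-Cl fails, while $(n-1)$-Cl and all five known classes hold.
- We show that an equation in three variables already escapes the known classes. Two variables cannot do so.

The first problem listed in [1] asks for another infinite class, and these results provide one. We also show that no $n$-Go follows from the $n$OA laws, even with the modular law, and that the modular law does not imply 4OA. These questions were left open in [1].

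Section 2 treats the known equations in incomplete spaces, and Section 3 introduces the new ones. In Section 4 we develop the lattices that will serve us in place of Greechie diagrams. Section 5 proves the main theorem and Section 6 deals with modularity. We close with open problems.

## 2 Pre-Hilbert Lattices

Meet, join, and orthocomplement are written $\cap$, $\cup$, and $'$. We put
$$a\to b=a'\cup(a\cap b),\qquad a\equiv b=(a\cap b)\cup(a'\cap b'),$$
$$\gamma_n=(a_1\to a_2)\cap\dots\cap(a_{n-1}\to a_n).$$
We use Godowski's equations in the equivalent form given in [1,2]:
$$n\text{-Go}:\qquad (a_n\to a_1)\cap\gamma_n\ \le\ a_1\to a_n .$$
The $n$OA law is $(a_1\to a_3)\cap(a_1\overset{(n)}\equiv a_2)\le a_2\to a_3$, where
$$a\overset{(3)}\equiv b=((a\to a_3)\cap(b\to a_3))\cup((a'\to a_3)\cap(b'\to a_3)),$$
$$a\overset{(n)}\equiv b=(a\overset{(n-1)}\equiv b)\cup((a\overset{(n-1)}\equiv a_n)\cap(b\overset{(n-1)}\equiv a_n)).$$

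An MGE is an equation $t_1\cap\dots\cap t_n=u_1\cap\dots\cap u_n$ in which each $t_i$ and $u_i$ is a join of distinct variables assumed mutually orthogonal, and each variable occurs equally often on the two sides.

An $\mathcal{RH}$ state is a map $s$ into a real Hilbert space such that $\|s(1)\|=1$, and $a\perp b$ implies $s(a)\perp s(b)$ and $s(a\cup b)=s(a)+s(b)$. A set of them is *strong* if, whenever $a\not\le b$, one of them has $\|s(a)\|=1>\|s(b)\|$. The functions $\|s(\cdot)\|^2$ then form a strong set of ordinary states.

**Definition 1.** Let $M$ be a right module over a ring with involution, with a Hermitian form $(\xi,\zeta)$ linear in $\zeta$. Write $a'$ for the orthogonal of a submodule $a$. A *lattice of splitting submodules* is a set $\mathcal L$ of submodules that contains $M$, is closed under intersection and $'$, and satisfies $M=a\oplus a'$ for every $a\in\mathcal L$. If $M$ is a real inner product space, not necessarily complete, we call $\mathcal L$, or any isomorphic copy of it, a *pre-Hilbert OML*.

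In such a lattice $a''=a$, and the join is $a\cup b=(a'\cap b')'$. Each $a$ has a self-adjoint projector $P_a$. If $a\perp b$, then $P_{a\cup b}=P_a+P_b$, so $a\cup b=a+b$. If $a\le b$, then $b=a+(a'\cap b)$, so $\mathcal L$ is an OML.

**Lemma 2.** *In a lattice of splitting submodules, let $D=P_b-P_a$. Then:*

*(a) $\xi\in a\to b$ if and only if $P_a\xi\in b$;*

*(b) $(D\xi,D\zeta)=(\xi,D\zeta)$ for $\xi,\zeta\in a\to b$;*

*(c) $D$ vanishes on $a\equiv b$.*

**Proof.** We have $a\to b=a'+(a\cap b)$ and $a\equiv b=(a\cap b)+(a'\cap b')$, which give (a) and (c). By (a), both $(P_a\xi,P_b\zeta)$ and $(P_b\xi,P_a\zeta)$ equal $(\xi,P_a\zeta)$. Expanding $(D\xi,D\zeta)$ gives (b). ∎

Given $a_1,\dots,a_n$, put $\Delta=P_{a_n}-P_{a_1}$ and $h_i(\xi)=(P_{a_{i+1}}-P_{a_i})\xi$. Summing (b) along the chain, as Godowski does with states, we get
$$\sum_{i<n}h_i(\xi)=\Delta\xi,\qquad \sum_{i<n}(h_i(\xi),h_i(\zeta))=(\xi,\Delta\zeta)\qquad(\xi,\zeta\in\gamma_n).\tag{1}$$
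Parts (b) and (a) also give
$$\xi\in a_n\to a_1\ \Rightarrow\ (\xi,\Delta\xi)=-(\Delta\xi,\Delta\xi),\qquad\qquad \Delta\xi=0\ \Rightarrow\ \xi\in a_1\to a_n.\tag{2}$$

**Theorem 3.** *Every lattice of splitting submodules satisfies all $n$OA laws. Every pre-Hilbert OML also admits a strong set of $\mathcal{RH}$ states, and therefore satisfies all $n$-Go, all MGEs, and Mayet's E-equations.*

**Proof.** Fix $\zeta\in a_3'$. We claim that $(P_a-P_b)\zeta$ is orthogonal to $a\overset{(n)}\equiv b$ for all $a,b$. It suffices to check each of the two terms of the join.

By Lemma 2(a), $P_a\zeta$ is orthogonal to $a\to a_3$. Together with $P_a-P_b=P_{b'}-P_{a'}$, this proves the claim for $n=3$. The induction step follows from
$$P_a-P_b=(P_a-P_{a_n})-(P_b-P_{a_n}).$$
If $\xi$ lies in the left side of $n$OA, we obtain $(\xi,P_{a_2}\zeta)=(\xi,P_{a_1}\zeta)=0$ for every $\zeta\in a_3'$. Thus $P_{a_2}\xi\in a_3$, as required.

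In a pre-Hilbert OML, a unit vector $\xi$ defines an $\mathcal{RH}$ state $a\mapsto P_a\xi$ with values in the completion of $M$. If $a\not\le b$, choose $\xi\in a\setminus b$. This shows that these states form a strong set. The remaining equations hold in every OML with such a set [1,5]. ∎

The equations $\mathcal E_A$ are obtained by the direct-sum decomposition argument originally used for $n$OA [1,5,6]. That argument treats meets as intersections and orthogonal joins as sums, and uses that any join contains the sum. All three properties hold in the lattices of Definition 1. Thus pre-Hilbert OMLs satisfy all five known classes.

## 3 Completeness: Closure Equations

In 1966, Amemiya and Araki [9] showed that an inner product space is complete exactly when the lattice of *all* its orthogonally closed subspaces is orthomodular. Their theorem does not tell us which equations hold in a smaller lattice of subspaces that is already orthomodular.

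The property of complete spaces that we exploit is that $a\cup b$ is the norm closure of $a+b$. An inequality between lengths therefore passes from a sum to a join.

**Definition 4.** For $n\ge3$, the *closure equation* $n$-Cl is
$$(a_n\to a_1)\cap\big((a_1\equiv a_n)\cup\gamma_n\big)\ \le\ a_1\to a_n.\tag{3}$$

Throughout this section, $\mathcal H$ is a real, complex, or quaternionic Hilbert space of any dimension.

**Lemma 5.** *Let $a,c,g\in\mathcal C(\mathcal H)$. If $\|P_a\xi\|\le\|P_c\xi\|$ for all $\xi\in g$, then the same inequality holds for all $\xi\in(a\equiv c)\cup g$.*

**Proof.** The self-adjoint operator $D=P_c-P_a$ vanishes on $a\equiv c$. Hence the function $(\xi,D\xi)=\|P_c\xi\|^2-\|P_a\xi\|^2$ is unchanged when a vector of $a\equiv c$ is added to $\xi$. It is therefore nonnegative on $(a\equiv c)+g$, and by continuity on its closure. ∎

**Theorem 6.** *Every $n$-Cl holds in $\mathcal C(\mathcal H)$.*

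**Proof.** By Eq. (1), $(\xi,\Delta\xi)\ge0$ on $\gamma_n$. By Lemma 5, this remains true on $(a_1\equiv a_n)\cup\gamma_n$. If $\xi$ also lies in $a_n\to a_1$, then (2) gives first $\Delta\xi=0$ and then $\xi\in a_1\to a_n$. ∎

The same method strengthens every MGE.

**Theorem 7.** *Under the orthogonality hypotheses of an MGE $t_1\cap\dots\cap t_n=u_1\cap\dots\cap u_n$, the following holds in $\mathcal C(\mathcal H)$ for each $j$:*
$$t_1\cap\big((t_1\equiv u_j)\cup(t_2\cap\dots\cap t_n)\big)\le u_j .$$

**Proof.** Counting variables gives $\sum_iP_{t_i}=\sum_iP_{u_i}$, hence $\sum_iP_{t_i'}=\sum_iP_{u_i'}$. For $\xi\in t_2\cap\dots\cap t_n$ it follows that $\|P_{t_1'}\xi\|\ge\|P_{u_j'}\xi\|$, that is, $\|P_{t_1}\xi\|\le\|P_{u_j}\xi\|$. Lemma 5 extends this to the join. For $\xi\in t_1$ it forces $\xi\in u_j$. ∎

**Lemma 8.** *In any ortholattice, $(n+1)$-Cl implies $n$-Cl, and $n$-Cl implies $n$-Go. In a modular ortholattice, $n$-Cl and $n$-Go are equivalent.*

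**Proof.** For the first statement, identify $a_1$ with $a_2$. For the second, omit $a_1\equiv a_n$ from the join. The element $a_1\equiv a_n$ lies below both $a_n\to a_1$ and $a_1\to a_n$. Under the modular law, the left side of (3) becomes $(a_1\equiv a_n)\cup((a_n\to a_1)\cap\gamma_n)$, which gives the last statement. ∎

We can now state our main result.

**Theorem 9.** *For every $n\ge4$ there is a pre-Hilbert OML $\mathcal L_n$ in which $(n-1)$-Cl holds and $n$-Cl fails. Moreover, $\mathcal L_4$ violates the following three-variable instance of 4-Cl:*
$$(c\to a)\cap\Big((a\equiv c)\cup\big((a\to b_1)\cap(b_1\to b_2)\cap(b_2\to c)\big)\Big)\le a\to c,\tag{4}$$
*where $b_1$ stands for $(b\cap(a\to c))'$ and $b_2$ for $(b\cap(c\to a))'$.*

Consequently, $n$-Cl does not follow from $(n-1)$-Cl together with the five known classes. This remains true after adding every equation valid in all OMLs with a strong set of $\mathcal{RH}$ states, or indeed every equation valid in all pre-Hilbert OMLs. By Lemma 8, no finite set of closure equations yields the rest, even with these additions.

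The number of variables in (4) is the least possible. The free OML on two generators is $\mathrm{MO2}\times2^4$ [10], and MO2 embeds in $\mathcal C(\mathcal H)$ when $\dim\mathcal H\ge2$. So a two-variable equation valid there holds in all OMLs.

## 4 Power Series Lattices

We need lattices in which a join can be much larger than the norm closure of the sum. We obtain them from series in two noncommuting variables.

Let $K$ be a countable subfield of $\mathbb R$. Let $R$ be the ring of *rational series*: the smallest subring of $K\langle\!\langle x,y\rangle\!\rangle$ that contains $K\langle x,y\rangle$ and the inverse of each of its elements with nonzero constant term. It is a countable local ring without zero divisors. Reversal of words gives it an involution $*$.

A bar will denote the constant term of a series, vector, or matrix. Since $R$ is local, a square matrix $X$ over $R$ is invertible whenever $\bar X$ is.

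Every series has a unique expression $r=\bar r+r_xx+r_yy$. The formulas
$$(rs)_x=r_x\bar s+rs_x,\qquad (r^{-1})_x=-r^{-1}r_x\bar r^{-1},$$
and their analogues for $y$, show that $r\in R$ implies $r_x,r_y\in R$.

**Definition 10.** A submodule $U$ of the right module $R^N$ is *saturated* if, for $\xi,\zeta\in R^N$,
$$\xi x+\zeta y\in U\quad\Rightarrow\quad\xi,\zeta\in U.$$

Intersections of saturated submodules are saturated, and so are their preimages under matrices over $R$. The zero submodule is saturated, hence so is every kernel.

The next lemma is a form of the known fact that $R$ is a semifir; see Cohn [11]. We include its proof.

**Lemma 11.** *A submodule of $R^N$ is saturated if and only if it is spanned by vectors whose constant terms are linearly independent.*

**Proof.** Vectors with independent constant terms are the first columns of an invertible matrix $X$. Their span is the kernel of the remaining rows of $X^{-1}$, so it is saturated.

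Conversely, let $U$ be saturated. Choose $\xi_1,\dots,\xi_l\in U$ whose constant terms form a basis of $\bar U$, and extend them to a basis $\xi_1,\dots,\xi_N$ of $R^N$. Then $U$ is the sum of their span and the saturated submodule
$$U_0=U\cap(\xi_{l+1}R+\dots+\xi_NR).$$
Every $\xi\in U_0$ has zero constant term, so $\xi=\xi_xx+\xi_yy$ with $\xi_x,\xi_y\in U_0$. If $U_0\ne0$, take a vector in it containing a word of the least possible length. Then $\xi_x$ or $\xi_y$ contains a shorter word, a contradiction. ∎

**Definition 12.** An $N\times N$ matrix $G=G^*$ over $K\langle x,y\rangle$ is *admissible* if

1. the quadratic form with matrix $\bar G$ is anisotropic over $K$, and
2. substituting some real numbers for $x$ and $y$ makes $G$ positive definite.

We give $R^N$ the form $(\xi,\zeta)=\xi^*G\zeta$, and write $\mathcal L(G)$ for the set of its saturated submodules.

The matrix $\bar G$ need not be positive definite. This freedom is what will produce the counterexamples. The positivity we need comes from evaluating rational series at symmetric matrices, a standard device (see, e.g., [12]).

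**Theorem 13.** *If $G$ is admissible, then $\mathcal L(G)$ is a lattice of splitting submodules and a pre-Hilbert OML. There is an additive map $\varphi:R\to\mathbb R$ with $\varphi((\xi,\xi))>0$ for all $\xi\ne0$.*

**Proof.** Let $U$ be saturated, and let the columns of $X$ be spanning vectors as in Lemma 11. Anisotropy makes $\bar X^{T}\bar G\bar X$ invertible. Thus $X^*GX$ is invertible, and $X(X^*GX)^{-1}X^*G$ projects onto $U$ along $U'=\ker X^*G$. Since $U'$ is saturated, the first assertion follows.

Now substitute for $x,y$ two symmetric $\nu\times\nu$ matrices whose entries on and above the diagonal are independent commuting indeterminates. This maps $R$ into matrices of rational functions over $K$ that are regular at the origin. Indeed, if $r$ has such an image and $\bar r\ne0$, then the determinant of the image is nonzero at the origin, so $r^{-1}$ has such an image too.

Replacing the indeterminates by real numbers algebraically independent over $K$ gives a homomorphism $R\to M_\nu(\mathbb R)$ that takes $*$ to transposition. We call the corresponding pair of real matrices *generic*.

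The pairs of real symmetric $\nu\times\nu$ matrices at which $G$ is positive definite form an open set, which is nonempty by condition 2. For each $\nu$, choose a countable dense set of generic pairs in it. Let $\varepsilon_1,\varepsilon_2,\dots$ be all the resulting homomorphisms, extended linearly to $\mathbb R\otimes_KR\subseteq\mathbb R\langle\!\langle x,y\rangle\!\rangle$.

We claim that they have no common kernel. If all of them annihilate $r$, then for each $\nu$ the matrix of rational functions given by $r$ is zero. Hence each homogeneous part of $r$ vanishes on all pairs of symmetric matrices. Given a word $z_1\cdots z_l$, take $\nu=l+1$ and substitute
$$x\mapsto\sum_{z_i=x}(E_{i,i+1}+E_{i+1,i}),\qquad y\mapsto\sum_{z_i=y}(E_{i,i+1}+E_{i+1,i}),$$
where the $E_{ij}$ are matrix units. The $(1,l+1)$ entry of the degree-$l$ part is then the coefficient of that word. So $r=0$.

Enumerate $R$ as $r_1,r_2,\dots$ and put
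$$c_j=\frac{2^{-j}}{1+\max_{i\le j}|\operatorname{tr}\varepsilon_j(r_i)|},\qquad \varphi(r)=\sum_jc_j\operatorname{tr}\varepsilon_j(r).$$
The series converges on $R$, and hence on $\mathbb R\otimes_KR$. On $V=\mathbb R\otimes_KR^N$, the form $\varphi(\xi^*G\zeta)$ is symmetric. It is positive definite, because every $\varepsilon_j(G)$ is positive definite and the $\varepsilon_j$ have no common kernel.

Finally, the map $U\mapsto\mathbb R\otimes_KU$ is injective and preserves intersections. It turns $R^N=U\oplus U'$ into an orthogonal decomposition of $V$. Its image is therefore a pre-Hilbert OML isomorphic to $\mathcal L(G)$. ∎

We next give a test for the closure equations in these lattices.

**Definition 14.** For $m\ge2$, a quadratic form $q$ is *$m$-anisotropic* if
$$h_1+\dots+h_m=0\quad\&\quad q(h_1)+\dots+q(h_m)=0\qquad\Rightarrow\qquad h_1=\dots=h_m=0.$$

Taking $h_2=-h_1$ and the other vectors zero shows that such a form is anisotropic. For $m=2$ the two notions agree.

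**Theorem 15.** *If $G$ is admissible and $\bar G$ is $m$-anisotropic, then $(m+1)$-Cl holds in $\mathcal L(G)$.*

**Proof.** Put $n=m+1$, $e=a_1\equiv a_n$, and $Q=P_{e'}$. Lemma 2(c) and self-adjointness give $\Delta=\Delta Q=Q\Delta Q$. Let $S$ be the smallest saturated submodule of $(R^N)^{m+1}$ containing the tuples
$$(Q\xi,h_1(\xi),\dots,h_m(\xi)),\qquad\xi\in\gamma_n.$$
By Eq. (1), any two of these tuples, $\sigma=(w,h_1,\dots,h_m)$ and $\tilde\sigma=(\tilde w,\tilde h_1,\dots,\tilde h_m)$, satisfy
$$\sum_ih_i=\Delta w,\qquad\sum_i(h_i,\tilde h_i)=(w,\Delta\tilde w).\tag{5}$$

The first equation defines a kernel, so it holds throughout $S$. For fixed $\sigma$, the second defines a kernel in $\tilde\sigma$, so it extends to all $\tilde\sigma\in S$. Applying $*$ and repeating this argument extends it to all $\sigma\in S$ as well.

Suppose $\sigma\in S$ has $\bar w=0$. Taking constant terms in (5), with $\tilde\sigma=\sigma$, and using $m$-anisotropy, we get $\bar h_i=0$ for all $i$. So tuples of $S$ with independent constant terms have first components with independent constant terms. By Lemma 11, the set $T$ of all first components is saturated.

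The preimage $Q^{-1}(T)$ is then saturated. It contains $e$ and $\gamma_n$, and therefore their join. For every $\xi\in e\cup\gamma_n$ there is consequently a tuple in $S$ with $w=Q\xi$, and
$$(\xi,\Delta\xi)=(w,\Delta w)=\sum_i(h_i,h_i).$$
If also $\xi\in a_n\to a_1$, then (2) gives $(\Delta\xi,\Delta\xi)+\sum_i(h_i,h_i)=0$. Applying $\varphi$ shows that $\Delta\xi=0$, and so $\xi\in a_1\to a_n$. ∎

## 5 Independence: The Lattices $\mathcal L_n$

We first construct a quadratic form that is $m$-anisotropic but not $(m+1)$-anisotropic. For an $m\times m$ matrix $B$, put
$$\lambda(B)=\sum_{i=1}^mB_{ii}-\sum_{i=2}^mB_{i-1,i}.$$

For $m\ge3$ we use a theorem of Karpenko and Merkurjev [13]. Let $\psi$ be an anisotropic quadratic form over a field $F$ of characteristic different from 2. Let $F(\psi)$ be the function field of its projective quadric, and $i_1(\psi)\ge1$ the Witt index of $\psi$ over that field. The theorem states that if an anisotropic form $\chi$ over $F$ becomes isotropic over $F(\psi)$, then
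$$\dim\chi-i_1(\chi)\ \ge\ \dim\psi-i_1(\psi).\tag{6}$$

**Lemma 16.** *For each $m\ge2$ there are a countable field $K_0\subset\mathbb R$ and a symmetric $m\times m$ matrix $B$ over $K_0$ such that $\lambda(B)=0$ and the form with matrix $B$ is $m$-anisotropic.*

**Proof.** For $m=2$, take $K_0=\mathbb Q$ and $B=\begin{pmatrix}1&2\\2&1\end{pmatrix}$. The form is anisotropic because 3 is not a rational square.

Let $m\ge3$. Choose algebraically independent real numbers $t_1<0$ and $t_2,\dots,t_m>0$. Put $F=\mathbb Q(t_1,\dots,t_m)$, and let $q$ be the diagonal form with these coefficients. We write $q(\cdot,\cdot)$ for its bilinear form. For vectors $X_1,\dots,X_l$, with $X_0=X_{l+1}=0$, define
$$\psi_l(X_1,\dots,X_l)=\tfrac12\sum_{i=1}^{l+1}q(X_i-X_{i-1})=\sum_{i=1}^lq(X_i)-\sum_{i=2}^lq(X_{i-1},X_i).$$
This is the tensor product of $q$ with a positive definite rational form of dimension $l$. It is anisotropic over $F$, because $F$ has another ordering in which all the $t_i$ are positive. Over any extension field, $q$ is $m$-anisotropic exactly when $\psi_{m-1}$ is anisotropic.

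Over $\mathbb R$, the form $\psi_m$ has $m$ negative and $m(m-1)$ positive squares, so its Witt index is $m$. It has a real zero $(X_1,\dots,X_m)$ of transcendence degree $m^2-1$ over $F$. To find one, diagonalize $\psi_m$ over $F$ and single out a coordinate with negative coefficient. Choose the other coordinates algebraically independent and with positive total contribution, and solve for the one singled out.

Let $K_0$ be generated over $F$ by the coordinates of this zero. It is the function field of the affine quadric, and so is purely transcendental over $F(\psi_m)$. Since $K_0\subset\mathbb R$, we have $i_1(\psi_m)\le m$.

If $\psi_{m-1}$ were isotropic over $K_0$, it would be isotropic over $F(\psi_m)$. Then (6) would give
$$m(m-1)-1\ \ge\ m^2-m,$$
which is false. Hence $q$ is $m$-anisotropic over $K_0$.

A polynomial over $F$ vanishes at our zero only if the irreducible polynomial $\psi_m$ divides it. The determinant has degree one in each coordinate, whereas $\psi_m$ has degree two. So $X_1,\dots,X_m$ form a basis of $K_0^m$. The matrix $B_{ij}=q(X_i,X_j)$ represents $q$, and $\lambda(B)=\psi_m(X_1,\dots,X_m)=0$. ∎

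Fix $m\ge2$ and take $K_0$ and $B$ from the lemma. Choose a real number $\tau>2m^3$ transcendental over $K_0$, and put $K=K_0(\tau)$. In $K\langle x,y\rangle$ define
$$\eta=\tfrac12\tau\,x(y-x),\qquad\theta=mx-\eta,$$
and form the $m\times m$ matrix
$$\Gamma=(1-x)B+xI+\theta E_{12}+\theta^*E_{21}.$$
Then $\Gamma^*=\Gamma$, $\bar\Gamma=B$, and $\lambda(\Gamma)=mx-\theta=\eta$.

With the convention $\Gamma_{01}=0$, put
$$\rho_0=\rho_m=0,\qquad\rho_i=\sum_{j=1}^i(\Gamma_{jj}-\Gamma_{j-1,j})\quad(0<i<m).$$
Since $\lambda(\Gamma)=\eta$, we have, with Kronecker's $\delta$,
$$\rho_i-\rho_{i-1}=\Gamma_{ii}-\Gamma_{i-1,i}-\delta_{im}\eta\qquad(1\le i\le m).\tag{7}$$

Let $N=m+4$, and call the standard basis vectors $u_1,\dots,u_m,d,f,e_1,e_2$. Define $G=G^*$ by
$$(u_i,u_j)=\Gamma_{ij},\qquad(u_i,f)=\rho_i,\qquad(d,u_i)=\rho_i-\Gamma_{ii},$$
$$(d,d)=(f,f)=(e_1,e_1)=(e_2,e_2)=\tau.$$
All entries not determined by these and by Hermitian symmetry are zero.

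**Lemma 17.** *The matrix $G$ is admissible and $\bar G$ is $m$-anisotropic.*

**Proof.** At $x=1$, $y=1+2m/\tau$ we have $\eta=m$, $\theta=0$, and $\Gamma=I$. There $G$ takes the form
$$\begin{pmatrix}I&C\\C^T&\tau I_4\end{pmatrix},$$
where $C$ has at most $2m$ nonzero entries, each of absolute value at most $m$. Since $\|C\|^2\le2m^3<\tau$, this matrix is positive definite.

For $v\in K^m$ and $z\in K^4$, the form $\bar G$ has the value
$$v^TBv+2\beta(v,z)+\tau z^Tz,$$
where $\beta$ is a bilinear form defined over $K_0$. Take $m$ vectors $(v_l,z_l)$ with sum zero, not all zero. After clearing denominators, their coordinates are polynomials in $\tau$.

Let $i$ and $j$ be the largest degrees among the $v_l$ and the $z_l$, respectively, with $\deg0=-\infty$. The coefficients of $\tau^i$ in the $v_l$ sum to zero. By Lemma 16, $\sum_lv_l^TBv_l$ therefore has degree exactly $2i$. The sum $\tau\sum_lz_l^Tz_l$ has degree exactly $2j+1$. The mixed terms have degree at most $i+j<\max(2i,2j+1)$. So the total is nonzero. ∎

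**Proof of Theorem 9.** Let $m=n-2$ and $\mathcal L_n=\mathcal L(G)$. By Lemma 17 and Theorems 13 and 15, this is a pre-Hilbert OML satisfying $(n-1)$-Cl.

To see that $n$-Cl fails, put $u_0=0$ and $p=d+f+e_1x+e_2y$. Decompose $p=v_i+\pi_i$ as follows:
$$v_i=d+u_i+e_1x,\qquad\pi_i=f-u_i+e_2y\qquad(0\le i<m),$$
$$v_m=d+u_m+\tfrac12(e_1+e_2)(x+y),\qquad\pi_m=f-u_m+\tfrac12(e_1-e_2)(x-y).$$
For $1\le i\le m$, the definition of $G$ and Eq. (7) give
$$\begin{aligned}(v_i,\pi_i)&=-(\rho_i-\Gamma_{ii})+\rho_i-\Gamma_{ii}=0,\\(v_{i-1},\pi_i)&=-(\rho_i-\Gamma_{ii})+\rho_{i-1}-\Gamma_{i-1,i}-\delta_{im}\eta=0.\end{aligned}\tag{8}$$
The term $-\eta$ for $i=m$ is the product of $e_1x$ with $\tfrac12(e_1-e_2)(x-y)$.

Assign
$$a_1=a=(fR+e_2R)',\qquad a_n=c=(fR+(e_1-e_2)R)',$$
$$a_{i+1}=(\pi_iR)'\qquad(1\le i\le m).$$
The submodules in parentheses are saturated by Lemma 11.

We have $v_0\in a$ and $\pi_0\in a'$, so $P_{a_1}p=v_0$. By (8), $P_{a_{i+1}}p=v_i$ and $v_{i-1}\in a_{i+1}$ for $1\le i\le m$. Also $v_m\in c$, because $\rho_m=0$. Lemma 2(a) now shows that $p\in\gamma_n$.

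Let $Z$ be the span of $u_1,\dots,u_m,d,f$. The vector $f$ belongs to $a'\cap c'$, and its orthogonal complement in $Z$ lies in $a\cap c$. Hence $Z\subseteq a\equiv c$.

The join $(a\equiv c)\cup\gamma_n$ thus contains $p-d-f=e_1x+e_2y$. Being saturated, it contains both $e_1$ and $e_2$. Therefore
$$(a\equiv c)\cup\gamma_n=1,$$
and $n$-Cl would give $c\to a\le a\to c$.

However, for $\xi=z+e_1\alpha+e_2\beta$ with $z\in Z$ and $\alpha,\beta\in R$, the projections $P_a\xi$ and $P_c\xi$ equal $e_1\alpha$ and $\tfrac12(e_1+e_2)(\alpha+\beta)$ up to vectors of $a\cap c$. Hence
$$\xi\in a\to c\iff\alpha=0,\qquad\qquad\xi\in c\to a\iff\alpha+\beta=0.\tag{9}$$
The vector $e_1-e_2$ belongs to $c\to a$ but not to $a\to c$. So $n$-Cl fails.

Finally, let $n=4$ and $b=\pi_1R+\pi_2R$, which is saturated by Lemma 11. For $\xi=\pi_1r+\pi_2s$ we have $\alpha=\tfrac12(x-y)s$ and $\alpha+\beta=yr$. Since $R$ has no zero divisors, (9) gives
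$$b\cap(a\to c)=\pi_1R,\qquad b\cap(c\to a)=\pi_2R.$$
Thus $b_1=a_2$ and $b_2=a_3$, and Eq. (4) fails in $\mathcal L_4$. ∎

## 6 Modularity: Godowski and Orthoarguesian Equations

The chart of varieties in [1] leaves undecided whether the modular law implies $n$-Go, the MGEs, or the $n$OA laws beyond 3OA. The same paper conjectures that a particular finite OML satisfies every $n$OA, which would show that no $n$-Go follows from those laws. We obtain that conclusion from different lattices.

Varying the field is an idea that Mayet [5] used to refute E-equations. Here the required spaces are the constant terms of those in Section 5.

**Theorem 18.** *For every $n\ge3$ there is a modular ortholattice that satisfies all generalized orthoarguesian laws and violates $n$-Go. For $n\ge4$ it satisfies $(n-1)$-Go.*

**Proof.** Put $m=n-1$, and take all subspaces of $K^{m+4}$ with the form $q$ given by $\bar G$. This is a modular lattice of splitting subspaces, so Theorem 3 gives the orthoarguesian laws.

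Let $\xi\in(a_m\to a_1)\cap\gamma_m$. The $m$ differences of successive projections of $\xi$ around the cycle have sum zero. By Lemma 2(b), their values under $q$ also have sum zero. By $m$-anisotropy they all vanish, and $m$-Go follows from (2).

Now take $a_1=(fK)'$ and $a_{i+1}=(\bar\pi_iK)'$ for $1\le i\le m$. The constant terms of (8), together with $\rho_m=0$, show that $\bar p\in(a_n\to a_1)\cap\gamma_n$ and $\Delta\bar p=u_m$. If $\bar p$ also belonged to $a_1\to a_n$, then Lemma 2(b) and (2) would give
$$q(u_m)=(\bar p,\Delta\bar p)=-q(u_m).$$
This contradicts anisotropy. ∎

These lattices are complete and atomic and satisfy the superposition principle. They are thus Hilbert lattices in the general sense of [1], although they have no strong set of states. The theorem of [1] on the existence of such states must be read, as its proof is written, for the three classical fields.

For the remaining question we use the standard free completion of projective planes [14], in the form known for friendship graphs [15].

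**Theorem 19.** *There is a modular ortholattice that violates 4OA, and hence every $n$OA with $n\ge4$.*

**Proof.** In a non-Desarguesian plane, choose triangles $a_0a_1a_2$ and $b_0b_1b_2$ in perspective from a point $o$, these seven points being distinct, such that the points
$$c_{ij}=(a_i\cup a_j)\cap(b_i\cup b_j)$$
are not collinear. Take the incidence graph of the plane and add the three disjoint edges $a_ib_i$.

This graph has no 4-cycle. A 4-cycle with one new edge would require a path of length three between two points of the bipartite incidence graph. A 4-cycle with two new edges would require an old edge between two points.

For every pair of vertices with no common neighbour, add a vertex adjacent to just those two. This creates no 4-cycle. Repeat the step countably many times. In the resulting graph, any two distinct vertices have exactly one common neighbour.

Its vertices and their neighbourhoods are the points and lines of a projective plane containing the original one. Sending a vertex to its neighbourhood is a polarity with no absolute points. The subspaces of this plane therefore form a modular ortholattice, in which $a_i\perp b_i$.

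The 4OA law is equivalent to Day's law [1,2]. Under these orthogonality relations, Day's law asserts
$$(a_0\cup b_0)\cap(a_1\cup b_1)\cap(a_2\cup b_2)\le b_0\cup\big(a_0\cap(a_1\cup(c_{01}\cap(c_{02}\cup c_{12})))\big).$$
Here the left side is $o$ and the right side is $b_0$, so the law fails. ∎

## 7 Conclusion

Geometry, states, and state vectors give equations that survive in pre-Hilbert OMLs. We have shown that metric completeness is a further source of equations. The closure equations hold in every real, complex, or quaternionic Hilbert space, and each one from 4-Cl onward is independent of its predecessors and of all five known classes taken together. No extension of those classes by arguments valid in every pre-Hilbert OML can therefore axiomatize the equations of $\mathcal C(\mathcal H)$.

We have also decided the modularity questions of [1]. The modular law implies neither 4OA nor 3-Go, and the Godowski hierarchy stays strict in the presence of the modular law and all $n$OA laws.

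The following problems remain open:

- Determine whether 3-Cl holds in every pre-Hilbert OML.
- Find a finite OML that satisfies the five known classes and violates 4-Cl. Our counterexamples are infinite.
- Decide whether the equations of Theorem 7 follow from the closure equations together with the equations of pre-Hilbert OMLs.
- Determine whether the equations of pre-Hilbert OMLs and those of Theorems 6 and 7 together imply all equations of $\mathcal C(\mathcal H)$.
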